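\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Ints}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\Os}{O^{*}}
\newcommand{\os}{o^{*}}
\newcommand{\mpin}{m_{\mathrm p}}
\newcommand{\msel}{m_{\mathrm s}}
\newcommand{\tpin}{t_{\mathrm p}}
\newcommand{\cover}{\textsc{Planar Exact Cover}}

\title{Computing an Optimal Branched Transport Network is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  In a branched transport network, sending mass $m$ along an edge of
  length $\ell$ costs $m^{\alpha}\ell$. The \emph{Gilbert--Steiner
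  problem} asks for the cheapest such network that supplies a given set
  of sinks. We prove that for every fixed rational exponent
  $0<\alpha<1$ the problem is strongly NP-hard in the Euclidean plane,
  even if there is only one source and all sinks have mass one. Unless
  $\mathrm{P}=\mathrm{NP}$, it has no fully polynomial-time
  approximation scheme.
\end{abstract}

\section{Introduction}

A \emph{transport network} carries mass from a source to a number of
sinks along straight edges, which may fork anywhere in the plane. If one
wide channel is cheaper than two narrow ones, it pays to ship mass
jointly for part of the way, and the cheapest networks are branching
trees. This is the standard model for the layout of pipelines and
drainage systems, and it is also used to describe river basins, blood
vessels and the veins of leaves~\cite{bcm}.

An \emph{instance} $S$ consists of a source $o\in\Reals^2$ and finitely
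many sinks $x\in\Reals^2$, each with a mass $m(x)>0$. A \emph{network}
for $S$ is a finite directed graph $N$ whose vertices are points of the
plane, among them the source and the sinks, with a flow $H(e)>0$ on each
edge~$e$. At a sink $x$ the inflow must exceed the outflow by $m(x)$,
and at all other vertices except $o$ the two must be equal. For an
exponent $0\leq\alpha\leq1$ we set
\[
\cost(N):=\sum_{e}H(e)^{\alpha}\,|e|,
\qquad
\OPT(S):=\inf_{N}\cost(N),
\]
where $|e|$ is the Euclidean length of~$e$. Finding a network of minimum
cost is known as the \emph{Gilbert--Steiner problem}, and also as
branched transport, ramified transport, or the irrigation problem. For
$\alpha=1$ nothing is gained by sharing, and it is optimal to join every
sink directly to the source. For $\alpha=0$ only the length counts, and
we obtain the Euclidean Steiner tree problem. The theory is about the
exponents in between.

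The problem goes back to Gilbert~\cite{gilbert}. Xia~\cite{xia} and
Maddalena et al.~\cite{msm} extended it to general measures, and the
book by Bernot et al.~\cite{bcm} covers much of the subsequent work.
Once the combinatorial type of the tree is fixed, placing its branching
points is a convex problem, which Xue et al.~\cite{xld} solve to any
desired precision in polynomial time. Lippmann et al.~\cite{lfh} and
Cherkashin and Petrov~\cite{cp} studied the degree of branching points,
and the latter proved that in the plane it is always three. This still
leaves a superexponential number of types, so large instances are
handled by heuristics~\cite{lfh} or by phase-field
approximations~\cite{os}. One would like to know whether this is
unavoidable:
\begin{quote}
  Fix an exponent $0<\alpha<1$, for instance $\alpha=1/2$. Can an
  optimal network be found in polynomial time?
\end{quote}

A negative answer is generally expected, and the problem is often called
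NP-hard. The results behind this statement, however, concern other
problems. Garey et al.~\cite{ggj} proved NP-hardness for Euclidean
Steiner trees, that is, for $\alpha=0$, and Rubinstein et al.~\cite{rtw}
and Bartlmae~\cite{bartlmae} gave further hardness results for that
case. Lippmann et al.~\cite{lfh} refer to Guisewite and
Pardalos~\cite{gp}, who treat concave-cost flows in a given graph. Ahmed
et al.~\cite{ahln} show that such flow problems are hard even on grids,
when each arc has its own cost function. In these reductions one may
decide which arcs exist and what they cost, whereas in the plane every
segment is available at the same price. We are not aware of a hardness
proof for any fixed exponent strictly between $0$ and~$1$.

We give such a proof for all rational exponents $0<\alpha<1$. More
precisely, given a source and a set of sinks of mass one, all with
polynomially bounded integer coordinates, and a polynomially bounded
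integer~$B$, it is NP-hard to tell $\OPT(S)\leq B$ from
$\OPT(S)\geq B+1$.\footnote{The cost of a network is a sum of radicals,
and we make no claim about membership in NP.} Hardness with several
sources or in higher dimensions follows at once. The reduction is from
the following problem, which Dyer and Frieze~\cite{df} proved
NP-complete:
\begin{quote}
  \cover\\
  The input is a set of elements and a family of triples of elements.
  Each element is in two or three triples, and the incidence graph of
  elements and triples is planar. Is there a subfamily that contains
  every element exactly once?
\end{quote}

There are two obstacles. The first is that we need to know an optimal
network on which gadgets can be mounted. For $\alpha=0$ a dense row of
points forces a line into the solution. For $\alpha>0$ this fails,
because a large flow takes shortcuts and parallel flows merge. Few large
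optimal networks are known explicitly; see Marchese and
Massaccesi~\cite{mm} for one in Hilbert space and
Cherkashin~\cite{cherkashin} for a planar one with $\alpha=1/2$. In
Section~\ref{sec:tree} we construct an optimal tree that fills a disk at
any prescribed resolution, using masses whose ratios are polynomial in
the resolution, and we show that all nearly optimal trees are close to
it. The lower bound uses ideas from moat packing~\cite{jp} and from
calibrations~\cite{mm}.

The second obstacle is that this tree is in the way: the wires of the
reduction have to cross it. We let the tree itself pass on the signal.
A very light sink that is attached to an edge pulls the edge slightly
towards itself, and this saves a small amount. Two sinks that pull from
the same side help each other, and two that pull from opposite sides
hinder each other. In Section~\ref{sec:hard} we build all gadgets from
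this second-order effect. As in the proofs for Steiner trees~\cite{ggj}
and for minimum-dilation spanning trees~\cite{chl}, we first establish a
gap for points with irrational coordinates and round them afterwards.

The polynomials in our reduction have a very large degree, which depends
on~$\alpha$, and we have not tried to reduce it. The relative gap is
inverse polynomial. It therefore excludes a fully polynomial-time
approximation scheme, but it says nothing about approximation within a
fixed factor. (For closely related geometric buy-at-bulk problems with
polynomial total demand, Czumaj et al.~\cite{ccgjlz} give
quasi-polynomial-time approximation schemes.)

\section{Optimal networks that fill a disk}
\label{sec:tree}

From now on the rational number $0<\alpha<1$ is fixed, and the source
$o$ is the origin.

It is well known that only trees need to be considered~\cite{bcm}.
Indeed, we can subdivide edges wherever they meet and merge coinciding
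edges without increasing the cost. If we push flow around an undirected
cycle, the cost is a concave function of the amount pushed until the
flow on some edge vanishes, so we can also remove all cycles. What
remains is a tree embedded in the plane. It is the union of the paths
from the sinks to~$o$, and the flow $H(y)$ through a point $y$ is the
total mass of the sinks whose path contains~$y$. We call such a network
a \emph{tree for~$S$}.

Let $s_j:=9^{-j}$, and let $\Gamma_j:=s_j(\Ints+\Ints e^{i\pi/3})$ be
the triangular lattice with spacing~$s_j$. We refer to its vertices,
edges and triangles as \emph{$j$-vertices}, \emph{$j$-sides} and
\emph{$j$-cells}. Our construction depends on an integer $L\geq1$. We
write $\Os(y)$ for a quantity whose absolute value is at most $2^{CL}y$,
where $C$ depends only on~$\alpha$.

\begin{theorem}
  \label{thm:tree}
  For every $L\geq1$ one can construct in time $\Os(1)$ an instance
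  $S_L$, with masses between $2^{-O(L)}$ and~$1$, and a tree $T$ that
  is the only optimal tree for~$S_L$. For every $j<L$, the middle ninth
  of every $j$-side in the unit disk lies on a single edge of~$T$.
\end{theorem}

\subsection{Construction of $T$}

A tree made of $j$-sides is \emph{induced} if it contains every $j$-side
whose two endpoints it contains. Two sides of an induced tree cannot
meet at $60^\circ$, so all its angles are at least~$120^\circ$.

We build trees $T_0\subset T_1\subset\dots\subset T_L=T$, where $T_j$ is
an induced tree of $j$-sides. The tree $T_0$ is the segment from $o$ to
$(1,0)$. Suppose that $T_j$ is given. A $j$-vertex is \emph{free} if it
is not on~$T_j$. If $a\neq o$ is a leaf of~$T_j$, we prolong its side by
one step and call the vertex so reached a \emph{gate}. Gates are free
because $T_j$ is induced. A free vertex is \emph{active} if it can be
reached from a gate in at most ten steps through free vertices. We join
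each gate to one of the leaves that define it, and every other active
vertex to its predecessor on a shortest such walk from the set of gates.
Call these $j$-sides \emph{supply sides}. Together with $T_j$ they form
a tree~$T_j^+$.

Number the $(j+1)$-vertices on a $j$-side $uv$ from $0$ at $u$ to $9$
at~$v$. We obtain $T_{j+1}$ by adding the following pieces to $T_j$ (see
Figure~\ref{fig:cell}).
\begin{itemize}
\item For each active vertex $u$ we add a \emph{ring}. Take the cycle of
  the twelve $(j+1)$-vertices that are two steps away from~$u$. It is a
  regular hexagon. Delete the midpoint of one of its six sides, so that
  a path through all six corners remains.
\item For each supply side $uv$ we add a \emph{spoke}. It runs from
  position $2$ to position $7$ if $u$ and $v$ are both active, and from
  $2$ to $9$ if $v$ is a leaf of~$T_j$.
\item For every other $j$-side with an active endpoint, we pick one such
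  endpoint $u$ and add a \emph{stub} from position $2$ to position~$5$.
\end{itemize}

\begin{figure}[h]
  \centering
  \begin{tikzpicture}[scale=0.42]
    \draw[gray] (0,0)--(9,0)--(4.5,7.794)--cycle;
    \draw[dashed] (4.5,2.598) circle (2.598);
    \draw[line width=1.6pt] (0,0)--(9,0);
    \draw[line width=1.6pt] (2,3.464)--(3.5,6.062)--(5.5,6.062)--(7,3.464);
    \node[below] at (4.5,0) {side of $T_j$};
    \node[left] at (2.6,4.8) {stub};
    \node[right] at (6.4,4.8) {stub};
    \draw[fill=white] (4.5,7.794) circle (0.18);
    \begin{scope}[xshift=14cm]
      \draw[gray] (0,0)--(9,0)--(4.5,7.794)--cycle;
      \draw[dashed] (4.5,2.598) circle (2.598);
      \draw[line width=1.6pt] (5,0)--(2,0)--(1,1.732)--(3.5,6.062)
        --(5.5,6.062)--(8,1.732)--(7,0);
      \node[below] at (3.5,0) {stub};
      \node[left] at (2.4,4.4) {spoke};
      \node[right] at (6.6,4.4) {spoke};
      \draw[fill=white] (0,0) circle (0.18);
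      \draw[fill=white] (9,0) circle (0.18);
      \draw[fill=white] (4.5,7.794) circle (0.18);
    \end{scope}
  \end{tikzpicture}
  \caption{The tree $T_{j+1}$ in two $j$-cells. The active corners
    (white) are cut off by their rings. The tree touches the incircle
    but does not enter it.}
  \label{fig:cell}
\end{figure}

\begin{lemma}
  \label{lem:lattice}
  The following hold for every $j\geq 0$.
  \begin{enumerate}[(i)]
  \item $T_{j+1}$ is an induced tree. Each of its new vertices is joined
    to a leaf of $T_j$ by at most $170$ new sides.
  \item Every free $j$-vertex within distance $1+4s_j$ of $o$ is active.
  \item $T_{j+1}$ contains the middle ninth of every $j$-side in the
    unit disk.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We describe the points of a $j$-cell by barycentric coordinates with
  sum~$9$, so that the $(j+1)$-vertices have integer coordinates.

  (i) Deleting the stubs and contracting the rings turns $T_{j+1}$ into
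  a subdivision of~$T_j^+$, so it is a tree. A path from $T_j$ to a new
  vertex uses at most one long spoke, eleven rings, ten short spokes and
  one stub, and hence at most $7+110+50+3=170$ sides.

  Now consider two adjacent $(j+1)$-vertices on~$T_{j+1}$. They lie in a
  common closed $j$-cell. The positions that $T_{j+1}$ occupies on one
  $j$-side are $0,\dots,9$, or $2,\dots,7$, or $2,\dots,9$, or
  $2,\dots,5$ with possibly one of $7$ and~$9$, or at most one endpoint.
  In each case consecutive positions are joined in~$T_{j+1}$. If both
  vertices are on the boundary of the cell but not on a common side,
  then up to symmetry they are $(8,1,0)$ and $(8,0,1)$. Each of the two
  sides then belongs to $T_j$ or is the prolongation of $T_j$ at a leaf
  $(9,0,0)$. This is impossible, as they meet at~$60^\circ$. Finally, a
  vertex of $T_{j+1}$ in the interior of the cell is, up to symmetry,
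  the ring vertex $(7,1,1)$. Its only neighbors on $T_{j+1}$ are
  $(7,2,0)$ and $(7,0,2)$, and the ring joins it to both.

  (ii) For $j=0$, the twelve vertices two steps away from $o$ form a
  free cycle through the gate $(2,0)$. Every free vertex within
  distance $5$ of $o$ is at most three steps from this cycle, and so at
  most nine steps from the gate.

  Assume the claim for~$j$, and let $x$ be a free $(j+1)$-vertex within
  distance $1+4s_{j+1}$ of~$o$. All free $j$-vertices within distance
  $2s_j$ of $x$ are active. Define the \emph{core} of a $j$-cell as the
  set of $(j+1)$-vertices with all coordinates between $1$ and~$6$.
  These vertices are free, and any two are joined by at most five steps
  within the core.

  We can walk from $x$ to a core in at most four steps through free
  vertices. If $x$ is at most one step from an active $j$-vertex~$u$, we
  go to $u$ and leave through the gap in its ring, along $(9,0,0)$,
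  $(8,1,0)$, $(7,1,1)$, $(6,2,1)$. If $x$ is one step from a $j$-vertex
  on~$T_j$, there is no ring, and the last two of these steps suffice.
  In all other cases $x$ is in a core or adjacent to one.

  The cell we have reached has a side that is not in the tree~$T_j^+$.
  Since $T_j$ is induced, this side has a free endpoint, which is
  active, so the side carries a stub. Up to symmetry the stub ends in
  the leaf $(4,5,0)$ of $T_{j+1}$, whose gate $(3,6,0)$ is adjacent to
  the core vertex $(3,5,1)$. Thus $x$ is at most $4+5+1$ steps from a
  gate.

  (iii) A $j$-side in the unit disk that is not in $T_j$ has a free
  endpoint, which is active by~(ii). It therefore carries a spoke or a
  stub, and both contain positions $4$ and~$5$.
\end{proof}

The $j$-sides of $T_j$ that are not contained in $T_{j-1}$ are the
\emph{roads of level~$j$}. The only road of level $0$ is~$T_0$, the
\emph{root road}. By Lemma~\ref{lem:lattice}(i) roads meet only at their
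endpoints, and we regard them as the edges of~$T$. As $T_{j+1}$ stays
within distance $12s_j$ of~$T_j$, the tree $T$ stays within distance
$15$ of~$o$ and has $O(81^L)$ roads. We write $e=a_eb_e$, where $a_e$ is
the endpoint that is closer to $o$ in~$T$. The roads that start at $b_e$
are the \emph{children} of~$e$. There are at most two of them.

Next we order the roads. Let $e$ have level $j\geq1$, let it be the
$k$th road on the path from $T_{j-1}$ to~$b_e$, and write
$b_e=s_j(n_1+n_2e^{i\pi/3})$. The \emph{rank} of $e$ is
\[
\rho(e):=20000j+100k+10(n_1\bmod 10)+(n_2\bmod 10).
\]
The root road has rank~$0$. Since $k\leq170$, ranks have three
properties. A child has larger rank than its parent. If
$\rho(f)<\rho(e)$, then the level of $e$ minus the level of $f$ lies
between $0$ and $\rho(e)-\rho(f)$. Two distinct roads $e,f$ of equal
rank have the same level $j$ and satisfy $|b_eb_f|\geq10s_j$.

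Fix an integer $K$ with $K^{\alpha}\geq10^6$ and $K^{1-\alpha}\geq50$,
and put
\[
F_e:=K^{-\rho(e)},\qquad \tau_e:=F_e^{\alpha},\qquad c_e:=F_e^{\alpha-1}.
\]
The instance $S_L$ has a sink at each point~$b_e$. Its mass is
$F_e-\sum_fF_f\geq F_e/2$, where $f$ ranges over the children of~$e$. We
say that a sink is \emph{below} $e$ if its path to $o$ in $T$ uses~$e$.
The sinks below $e$ have total mass~$F_e$. Hence $T$ is a tree for
$S_L$, of cost
\[
C_0:=\sum_e\tau_e|e|=\sum_e\ \sum_{x\text{ below }e}m(x)\,c_e|e|.
\]
All ranks are $O(L)$, so all masses are at least $2^{-O(L)}$.

\subsection{The tree $T$ is optimal and stable}

The \emph{moat} of the root road is the whole plane. The moat of any
other road $e$ is the open set
\[
U_e:=\bigl\{y : |yb_e|<|e|+\tfrac1{10}|ya_e|\bigr\},
\]
which lies in the disk of radius $\frac{11}9|e|$ around~$b_e$. In
particular, the moats that contain a given point have distinct ranks. We
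shall charge the mass below $e$ for crossing~$U_e$. Moats overlap, so
the charge has to be reduced by the factor
\[
W_f(y):=1-\sum_{e\,:\ \rho(e)>\rho(f),\ y\in U_e}\frac{\tau_e}{\tau_f}.
\]
To see that this reduction creates no shortcuts, we use the functions
\[
\ex_e(y):=|ya_e|+|yb_e|-|e|,\qquad
g_e(y):=|yb_e|-\tfrac1{20}\ex_e(y),\qquad
\bar g_e(y):=|yb_e|-\tfrac1{40}\ex_e(y).
\]
For $y\neq a_e,b_e$, let $\beta_e(y):=\pi-\angle a_eyb_e$ be the sum of
the angles at $a_e$ and $b_e$ in the triangle $a_eyb_e$.

\begin{lemma}
  \label{lem:moat}
  Let $f$ be a road.
  \begin{enumerate}[(i)]
  \item If $\rho(e)>\rho(f)$ and $y\in U_e$, then $y\notin f$ and
    $\beta_f(y)\geq0.4\,|e|/|f|$.
  \item We have $|\nabla g_f|\leq W_f$ and $|\nabla\bar g_f|\leq W_f$ at
    all points other than $a_f$ and~$b_f$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) Let $e=ab$ have level~$j$, so that $f\subset T_j$. Suppose first
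  that $a$ is an endpoint of~$f$. We have $y\neq a$. With
  $\varphi=\angle yab$ we get $|yb|\geq|e|-|ya|\cos\varphi$, so
  $\cos\varphi>-1/10$ and $\varphi<96^\circ$. The roads $e$ and $f$ form
  an angle of at least~$120^\circ$, and hence
  $\beta_f(y)>24^\circ>0.4$.

  Now suppose $a\notin f$. Since $T_j$ is induced, each of its vertices
  adjacent to $b$ in $\Gamma_j$ is either $a$ or the end of a child
  of~$e$. A road that contains $b$ or such an end is $e$ or a descendant
  of~$e$, and so it is not~$f$. All $j$-vertices on $f$ are therefore at
  least two steps from~$b$, and $f$ has distance at least $\sqrt3\,|e|$
  from~$b$. Its distance from $y$ is at least
  $(\sqrt3-\frac{11}9)|e|>|e|/2$. If the triangle $a_fyb_f$ has an angle
  of at least $\pi/2$ at $a_f$ or~$b_f$, we are done. Otherwise its
  height over $f$ exceeds $|e|/2$, and
  $\beta_f(y)\geq\arctan(|e|/(2|f|))\geq0.4\,|e|/|f|$.

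  (ii) Both functions have the form
  $g(y)=(1-\lambda)|yb_f|-\lambda|ya_f|+\lambda|f|$ with
  $\lambda\in\{\frac1{20},\frac1{40}\}$. Thus
  \[
  |\nabla g|^2=1-4\lambda(1-\lambda)\sin^2(\beta_f/2),
  \qquad\text{and so}\qquad
  |\nabla g|\leq1-2\lambda(1-\lambda)\beta_f^2/\pi^2 .
  \]
  This settles the case $W_f(y)=1$. Otherwise let $e$ be the road of
  smallest rank in the sum that defines $W_f(y)$, and let
  $|e|/|f|=9^{-\Delta}$. By~(i) we have
  $|\nabla g(y)|\leq1-81^{-\Delta}/2000$. The ranks in the sum are
  distinct, and $\rho(e)-\rho(f)\geq\max\{1,\Delta\}$. Hence
  \[
  1-W_f(y)\leq2\cdot10^{-6\max\{1,\Delta\}}\leq81^{-\Delta}/2000.
  \qedhere
  \]
\end{proof}

Let $N$ be any tree for~$S_L$, and let $X:=\cost(N)-C_0$. Consider a
sink~$x$, and let $e_1,\dots,e_k$ be the roads on its path to $o$
in~$T$, starting at~$x$. We cut the path from $x$ to $o$ \emph{in $N$}
into consecutive arcs $\gamma_{x,e_1},\dots,\gamma_{x,e_k}$. For $i<k$
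the arc $\gamma_{x,e_i}$ ends as soon as it is outside~$U_{e_i}$. This
does happen, because $o\notin U_{e_i}$ by Lemma~\ref{lem:moat}(i), and
the arc may be a single point. The last arc ends at~$o$. Denote the
first and the last point of $\gamma_{x,e}$ by $y^-_{x,e}$
and~$y^+_{x,e}$, and define its \emph{defect} as
\[
\delta_{x,e}:=\int_{\gamma_{x,e}}W_e
-\bigl(g_e(y^+_{x,e})-g_e(y^-_{x,e})\bigr),
\]
where the integral is with respect to length. The defect of a subarc is
defined in the same way. Defects are additive, and they are non-negative
by Lemma~\ref{lem:moat}(ii).

For $y\in N$, let $H_e(y)$ be the total mass of the sinks $x$ below $e$
with $y\in\gamma_{x,e}$. Apart from finitely many points, which we
ignore, we have $H(y)=\sum_eH_e(y)$, and $H_e(y)=0$ unless $y\in U_e$.
We call $y$ \emph{pure} if $H_e(y)=F_e$ for one road $e$ and $H_f(y)=0$
for all others.

\begin{lemma}
  \label{lem:charge}
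  We have
  \begin{equation}
    \label{eq:charge}
    X\geq\sum_e\ \sum_{x\text{ below }e}m(x)\,c_e
    \bigl(\delta_{x,e}+\tfrac1{50}|y^+_{x,e}a_e|\bigr)\geq0 .
  \end{equation}
  Moreover, the points of $N$ that are not pure have total length
  $\Os(X)$.
\end{lemma}
\begin{proof}
  Fix $y\in N$, and let $e$ range over the roads with $y\in U_e$. The
  function
  \[
  \Phi_y(h):=\Bigl(\sum_eh_e\Bigr)^{\alpha}-\sum_eh_ec_eW_e(y)
  \]
  is concave on the box $\prod_e[0,F_e]$, and $\Phi_y(0)=0$. Consider a
  corner of the box with non-empty support~$A$, and let $f\in A$ have
  the smallest rank. The definition of $W_f$ gives
  $\sum_{e\in A}\tau_eW_e(y)\leq\tau_f$, so at this corner
  $\Phi_y\geq(\sum_{e\in A}F_e)^\alpha-F_f^\alpha\geq0$. Hence
  $\Phi_y\geq0$ on the whole box.

  Let $\Phi(y)$ be the value of $\Phi_y$ at $h=(H_e(y))_e$. We claim
  that $\Phi(y)\geq2^{-O(L)}$ if $y$ is not pure. If $h$ is a corner,
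  then $|A|\geq2$, and the claim follows from the bound just proved.
  Otherwise $0<h_e<F_e$ for some~$e$, and both $h_e$ and $F_e-h_e$ are
  at least the smallest mass. On the box we have $\sum h_e\leq2$, so the
  second derivative of $\Phi_y$ with respect to $h_e$ is at most
  $-\alpha(1-\alpha)/4$. Therefore
  $\Phi(y)\geq\alpha(1-\alpha)h_e(F_e-h_e)/8$, and the claim follows
  again.

  By the definition of $\Phi$,
  \[
  X=\int_N\Phi+\sum_xm(x)\sum_{e\,:\ x\text{ below }e}
  c_e\Bigl(\int_{\gamma_{x,e}}W_e-|e|\Bigr).
  \]
  If $y\notin U_e$, then
  $g_e(y)\geq|e|+(\frac{19}{200}-\frac1{20})|ya_e|
  \geq|e|+\frac1{25}|ya_e|$. For the root road the same bound holds at
  $y=o$. Since also $g_e(y)\leq|yb_e|$ for all~$y$, we get
  \[
  \int_{\gamma_{x,e}}W_e-|e|\ \geq\
  \delta_{x,e}+\tfrac1{25}|y^+_{x,e}a_e|-|y^-_{x,e}b_e| .
  \]
  For the first arc of $x$ the last term is zero. For a later arc it
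  equals $|y^+_{x,f}a_f|$, where $f$ is the preceding road. As $f$ is a
  child of~$e$, we have $c_e\leq c_f/50$, so this term uses up at most
  half of the term $\frac1{25}c_f|y^+_{x,f}a_f|$. We obtain
  \eqref{eq:charge} with $X-\int_N\Phi$ in place of~$X$, and both
  statements follow.
\end{proof}

We will also need the marginal cost of delivering additional mass to a
point $y\in N$. This is
\[
z_N(y):=\int\alpha H^{\alpha-1},
\]
where we integrate along the path from $y$ to $o$ in~$N$. Up to the
factor $\alpha$ it is the \emph{landscape function} studied by
Santambrogio~\cite{santambrogio}. For each road $e$ we fix Cartesian
coordinates $(\xi,\eta)$ in which $b_e=(0,0)$ and $a_e=(|e|,0)$. It will
always be clear which road is meant. On $e$ we have $g_e=\xi$, and $z_T$
agrees there with the affine function
\[
z_e(y):=z_T(a_e)+\alpha c_e\bigl(|e|-\xi(y)\bigr).
\]

\begin{lemma}
  \label{lem:stable}
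  Assume $X\leq1$. Let $x$ be a sink below the road~$e$, and let
  $y\in\gamma_{x,e}$.
  \begin{enumerate}[(i)]
  \item The distance from $y$ to $e$ is $\Os(\sqrt X)$.
  \item We have $z_N(y)\geq z_e(y)-\Os(X)$.
  \item Either $y\in\gamma_{x',e}$ for all sinks $x'$ below~$e$, or $y$
    is within distance $\Os(X)$ of $a_e$ or~$b_e$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  By \eqref{eq:charge}, all defects are $\Os(X)$, and every arc
  $\gamma_{x,f}$ starts within $\Os(X)$ of $b_f$ and ends within
  $\Os(X)$ of~$a_f$.

  (i) We apply Lemma~\ref{lem:moat}(ii) with $\bar g_e$ to the part of
  the arc before~$y$, and with $g_e$ to the part after~$y$. This gives
  \[
  \delta_{x,e}\geq(\bar g_e-g_e)(y)-(\bar g_e-g_e)(y^-_{x,e})
  =\tfrac1{40}\bigl(\ex_e(y)-\ex_e(y^-_{x,e})\bigr).
  \]
  Hence $\ex_e(y)=\Os(X)$. So $y$ lies in an ellipse with foci $a_e$ and
  $b_e$ whose minor axis has length $\Os(\sqrt X)$.

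  (ii) The path from $y$ to $o$ consists of the rest of $\gamma_{x,e}$,
  which has length at least $|e|-\xi(y)-\Os(X)$, and of the arcs
  $\gamma_{x,f}$ for the ancestors $f$ of~$e$, which have length at
  least $|f|-\Os(X)$. At a pure point of any arc $\gamma_{x,f}$ the
  integrand of $z_N$ is $\alpha c_f$. The other points have total length
  $\Os(X)$.

  (iii) The points of $\gamma_{x,e}\setminus\gamma_{x',e}$ are not pure,
  so this set has length $\Os(X)$. Two arcs in a tree have a connected
  intersection, so each component of the set contains an endpoint
  of~$\gamma_{x,e}$.
\end{proof}

Lemma~\ref{lem:charge} shows that $T$ is optimal. If $N$ is another
optimal tree, then $X=0$, so $N\subset T$ by Lemma~\ref{lem:stable}(i),
and thus $N=T$. The middle ninth of a $j$-side is a $(j+1)$-side, and
each side of $T_{j+1}$ lies on a single road. With
Lemma~\ref{lem:lattice}(iii) this proves Theorem~\ref{thm:tree}.

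\section{The Gilbert--Steiner problem is NP-hard}
\label{sec:hard}

Given an instance of \cover\ with $n$ elements, we take $S_L$ with
$L=O(\log n)$ and add some very light sinks. Section~\ref{sec:constr}
describes the resulting instance~$S$, a threshold $C^*$ and a
gap~$\zeta$. Section~\ref{sec:no} proves that $\OPT(S)\geq C^*+4\zeta$
if there is no exact cover, and Section~\ref{sec:yes} proves that
$\OPT(S)\leq C^*+\zeta$ if there is one. In Section~\ref{sec:round} we
pass to unit masses and integer coordinates. The outcome is our main
result.

\begin{theorem}
  \label{thm:main}
  Fix a rational number $0<\alpha<1$. Given a planar instance $S$ and an
  integer~$B$, it is NP-hard to distinguish $\OPT(S)\leq B$ from
  $\OPT(S)\geq B+1$. This holds even if the sinks are distinct points of
  mass one, and $B$ and all coordinates are integers bounded by a
  polynomial in the number of sinks.
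\end{theorem}

An approximation with relative error $1/(3B)$ separates the two cases.
Also, projecting a network in $\Reals^d$ orthogonally onto a plane that
contains the instance does not increase its cost. We therefore get:

\begin{corollary}
  For every rational $0<\alpha<1$ and every $d\geq2$, the
  Gilbert--Steiner problem in $\Reals^d$ is strongly NP-hard, and it has
  no fully polynomial-time approximation scheme unless
  $\mathrm{P}=\mathrm{NP}$.
\end{corollary}

\subsection{Construction of the instance}
\label{sec:constr}

Let $s:=s_L$. By a \emph{cell} we now mean an $(L-1)$-cell, so the sides
of a cell have length~$9s$. A horizontal $(L-3)$-side consists of $81$
sides of cells, and we call the union of the three middle ones a
\emph{base}. By Theorem~\ref{thm:tree}, the middle ninth of every side
of a cell in the unit disk lies on a single road. So does the base of
every horizontal $(L-3)$-side in the unit disk.

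We represent each triple by a base, each element by a cell, and each
incidence by a \emph{wire}. A wire is a sequence of at least two
distinct cells in which consecutive cells share a side. It starts in one
of the three cells that stand on the base of the triple, and it ends in
the cell of the element. Wires have no cells in common, except that the
wires of one element share their last cell, and no wire passes through
the base of a triple.

Such a layout is easy to find. The incidence graph is planar with
maximum degree three, so we can compute a plane orthogonal drawing of it
on a grid of size $O(n)\times O(n)$~\cite{tt}. We replace every grid
point by a rhombus of $(L-3)$-cells of a large constant size, and let
wires pass between rhombi at a fixed position near the middle of their
common side. A rhombus contains nothing, or a piece of one wire, or an
element with its two or three wires, or a base with three wires that
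lead to the three exits in cyclic order. These are finitely many
patterns, and each fits into a sufficiently large rhombus. We choose
$L=O(\log n)$ such that all rhombi lie in the unit disk. Note that the
layout pays no attention to the shape of~$T$.

Every cell of a wire will contain one sink~$v$, called a
\emph{selector}. The \emph{options} of $v$ are the sides that its cell
shares with a preceding or following cell on a wire and, if it is the
first cell of a wire, its side on the base. There are two or three
options. If there are three, let $D_v$ be the inscribed disk of the
cell. If there are two, we obtain $D_v$ by shrinking the inscribed disk
towards their common corner, by the factor $44/45$ if the cell points
upwards and by $43/45$ if it points downwards. Let $v^\circ$ be the
center of $D_v$ and $d_v$ its radius. The disk touches the boundary of
the cell in exactly one point on each option. These points are the
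\emph{feet} of~$v$. In the three cases, a foot has distance $0$, $0.1s$
or $0.2s$ from the midpoint of its side.

For every side shared by consecutive cells of a wire, the segment of
length $0.8s$ centered on this side is a \emph{short string}. It
contains two feet, whose disks lie on opposite sides of it. These feet
are distinct, because one of the two cells points upwards, the other
points downwards, and at most one has three options. For every triple we
take the segment between the midpoints of the first and the third side
of its base and prolong it by $0.4s$ at both ends. This is a \emph{long
string}. It has length $18.8s$ and contains three feet, whose disks lie
on the same side. The endpoints of the strings are called \emph{pins}.
The strings are disjoint. Each lies on a single road, at distance at
least $0.1s$ from its ends, and the feet and pins on one road are at
least $0.1s$ apart.

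\begin{lemma}
  \label{lem:disks}
  There is an absolute constant $\kappa>0$ with the following
  properties.
  \begin{enumerate}[(i)]
  \item The disks $D_v$ and the pins have pairwise distances greater
    than $2\kappa s$. Every string has distance at least $\kappa s$ from
    all roads but its own.
  \item The tree $T$ avoids the interior of~$D_v$. If $y\in T$ and
    $|yv^\circ|\leq d_v+h$ with $0\leq h\leq\kappa s$, then $y$ is
    within distance $O(\sqrt{hs})$ of a foot of~$v$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The disks lie in different cells and meet the cell boundaries only in
  their feet, and all feet and pins are distinct. So the disks and pins
  are pairwise disjoint. A string is disjoint from the other roads
  because roads meet only at their endpoints. In the interior of a cell,
  $T$ is contained in the three segments on which one barycentric
  coordinate equals~$7$, whereas on $D_v$ all coordinates are at most
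  $9-3\cdot\frac{43}{45}<7$. Up to translation and scaling by~$s$, only
  finitely many configurations occur near a cell, so all these distances
  are at least a constant times~$s$. For small $\kappa$, the point $y$
  in (ii) therefore lies on an option of~$v$. The option is tangent to
  $D_v$, so $y$ is within $\sqrt{2d_vh+h^2}$ of the foot.
\end{proof}

The instance $S$ consists of~$S_L$, whose sinks we call \emph{heavy},
and of the pins and the selectors, which are the \emph{light} sinks. Let
$\eps:=2^{-AL}$ for an integer constant~$A$, and let
$k:=\lceil2/(1-\alpha)\rceil$. Pins have mass $\mpin$ and selectors have
mass~$\msel$, where
\[
\mpin:=\eps^{k},\qquad\msel:=\eps^{k+1},\qquad
\tpin:=\mpin^{\alpha},\qquad t:=\msel^{\alpha}.
\]
We write $\os(y)$ for a quantity that is $\Os(\eps^{c}y)$ for some $c>0$
that depends only on~$\alpha$. None of the constants hidden in $\Os$ and
$\os$ will depend on~$A$. We take $A$ so large that each of the finitely
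many bounds $\os(y)$ below is smaller than the multiple $2^{-O(L)}y$
with which it is compared. Since $t/\tpin=\eps^\alpha$ and
$\mpin/t\leq\eps$, we have
\[
\tpin=\os(1),\qquad t=\os(\tpin),\qquad\msel\leq\mpin=\os(t).
\]
Note that the number of sinks is $\Os(1)$.

It remains to fix the exact position of each selector near~$v^\circ$. We
will do this so that no option is preferred in itself, and for this we
need two calculations.

The first concerns the cost of attaching $v$ near a foot $q$ on a
road~$e$. Let $\sigma_q=\pm1$ be the sign of $\eta(v^\circ)$, let
$\nu_q:=\alpha c_e\msel/t=\os(1)$, and let $t_q:=t\sqrt{1-\nu_q^2}$.
Define the affine function
\[
P_q(v):=t_q\sigma_q\eta(v)+\msel z_e(v).
\]
We have $\msel z_e(y)=\msel z_e(v)-t\nu_q(\xi(y)-\xi(v))$, and the
vector $(t\nu_q,-t_q\sigma_q)$ has length~$t$. The Cauchy--Schwarz
inequality now shows that for every point~$y$
\begin{equation}
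  \label{eq:attach}
  t\,|vy|+\msel z_e(y)\ \geq\ P_q(v)-t_q\sigma_q\eta(y),
\end{equation}
with equality if $y-v$ is a positive multiple of that vector.

The second calculation concerns the bending of a string. A \emph{choice}
$\chi$ assigns to every selector $v$ one of its feet~$q(v)$. We write
$\chi_q=1$ if the foot $q$ is chosen and $\chi_q=0$ otherwise. Let $I$
be a string on the road~$e$, given by $\xi_0\leq\xi\leq\xi_1$. For a
continuous piecewise linear function $u$ on $[\xi_0,\xi_1]$ that
vanishes at both ends, let
\[
E_I(u,\chi):=\frac{\tau_e}2\int_{\xi_0}^{\xi_1}u'^{\,2}
-\sum_{q\in I}\chi_q\sigma_q\,u(\xi(q)).
\]
We will see that bending $I$ into the graph of $tu$ changes the cost by
about $t^2E_I(u,\chi)$. Let $G$ be the symmetric function with
$G(\xi,\xi')=(\xi-\xi_0)(\xi_1-\xi')/(\xi_1-\xi_0)$ for $\xi\leq\xi'$,
and abbreviate $G_{qq'}:=G(\xi(q),\xi(q'))$. Then
$u(\xi')=\int u'(\xi)\,\partial_\xi G(\xi,\xi')\,d\xi$. Completing the
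square, we find that $E_I$ is minimized by
$u=\tau_e^{-1}\sum_q\chi_q\sigma_qG(\cdot,\xi(q))$, and that the minimum
is
\[
E_I(\chi):=-\frac1{2\tau_e}\sum_{q,q'\in I}
\chi_q\chi_{q'}\sigma_q\sigma_{q'}G_{qq'} .
\]
Two distinct feet $q,q'$ of a long string are in \emph{conflict} if
$\chi_q\neq\chi_{q'}$. The two feet of a short string are in conflict if
$\chi_q=\chi_{q'}$. We substitute the identities
\[
\chi_q^2=\chi_q,\qquad
-2\chi_q\chi_{q'}=[\chi_q\neq\chi_{q'}]-\chi_q-\chi_{q'},\qquad
2\chi_q\chi_{q'}=[\chi_q=\chi_{q'}]+\chi_q+\chi_{q'}-1,
\]
the second for long strings and the third for short ones. This gives
\begin{equation}
  \label{eq:string}
  E_I(\chi)=h_I+\sum_{q\in I}h_q\chi_q
  +\sum_{\text{conflicts }\{q,q'\}\subset I}\frac{G_{qq'}}{2\tau_e},
\end{equation}
where the numbers $h_I$ and $h_q$ are $\Os(1)$ and do not depend
on~$\chi$. Since $\tau_e\leq1$ and $G_{qq'}\geq(0.1s)^2/(18.8s)$, every
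conflict contributes at least $s/4000$.

We now place $v$ so that
\[
P_q(v)+t^2h_q\ \text{ has the same value $P_v$ for all feet $q$ of $v$.}
\]
This is possible. After division by~$t$, each of these expressions is
the signed distance from $v$ to the line of an option, plus an affine
function with coefficients $\os(1)$. The distances all equal $d_v$
at~$v^\circ$, and their gradients are unit vectors at angles
of~$120^\circ$. With three options we thus have a small perturbation of
a fixed regular system of two linear equations. With two options we
restrict $v$ to the line through $v^\circ$ in the direction of the
difference of the two gradients, and have one such equation. In both
cases there is a unique solution, and it satisfies
\[
|vv^\circ|=\os(1),\qquad P_v=td_v+\os(t).
\]

This completes the definition of~$S$. With $v$ ranging over the
selectors, $p$ over the pins and $I$ over the strings, we set
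\[
C^*:=C_0+\sum_vP_v+\mpin\sum_pz_T(p)+t^2\sum_Ih_I,
\qquad
\zeta:=\frac{st^2}{32000}.
\]
For a choice $\chi$ we also set
\[
C(\chi):=C_0+\sum_vP_{q(v)}(v)+\mpin\sum_pz_T(p).
\]
Then $C(\chi)=C^*+\Os(t^2)$, and \eqref{eq:string} yields
\begin{equation}
  \label{eq:key}
  C(\chi)+t^2\sum_IE_I(\chi)\quad
  \begin{cases}
    \ =C^* & \text{if $\chi$ has no conflict,}\\
    \ \geq C^*+8\zeta & \text{otherwise.}
  \end{cases}
\end{equation}

\begin{lemma}
  \label{lem:logic}
  There is a choice without conflicts if and only if there is an exact
  cover.
\end{lemma}
\begin{proof}
  On a wire, every selector but the last has two feet, one facing
  backwards and one facing forwards. Suppose there is no conflict. Then
  exactly one foot of each short string is chosen. By induction along
  the wire, its first selector chooses the base if and only if its last
  selector chooses the foot that belongs to this wire. On each long
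  string either all feet are chosen or none. As the selector of an
  element chooses exactly one foot, the triples whose feet are chosen
  form an exact cover.

  Conversely, given an exact cover, let all selectors on the wires of
  its triples choose backwards. This assigns exactly one foot to the
  selector of each element. Let all remaining selectors choose forwards.
  There is no conflict.
\end{proof}

\subsection{If no exact cover exists, then $\OPT(S)\geq C^*+4\zeta$}
\label{sec:no}

In this section $N$ is a tree for $S$ with $\cost(N)\leq C^*+4\zeta$. We
will extract from it a choice without conflicts.

Let $N_0$ be the union of the paths from the heavy sinks to~$o$,
equipped with the flow $H$ of the heavy sinks only. It is a tree
for~$S_L$, so the results of Section~\ref{sec:tree} apply to it, with
$X:=\cost(N_0)-C_0\geq0$. For a light sink~$w$, let $y_w$ be the first
point of $N_0$ on the path from $w$ to~$o$. We call the path from $w$ to
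$y_w$ the \emph{branch} of~$w$. Let $Y$ be the cost of the union of the
branches.

If light sinks of total mass $h$ use a point of~$N_0$, then the cost per
unit length at this point is
$(H+h)^\alpha\geq H^\alpha+\alpha H^{\alpha-1}h-H^{\alpha-2}h^2$. We
have $h=\Os(\mpin)$ and $1/H=\Os(1)$, and the latter also implies that
$N_0$ has length $\Os(1)$. Integration over $N_0$ gives
\begin{equation}
  \label{eq:split}
  \cost(N)\ \geq\ C_0+X+Y+\sum_wm(w)\,z_{N_0}(y_w)-\Os(\mpin^2).
\end{equation}

\begin{lemma}
  \label{lem:branches}
  We have $X=\Os(t)$, and the branches are pairwise disjoint. For every
  pin $p$ we have $|py_p|=\os(1)$. Every selector $v$ has a foot $q(v)$
  with $|q(v)y_v|=\os(1)$.
\end{lemma}
\begin{proof}
  Since $C^*+4\zeta=C_0+t\sum_vd_v+\os(t)$, inequality \eqref{eq:split}
  implies
  \[
  X+Y\leq t\sum_vd_v+\os(t).
  \]
  Hence $X=\Os(t)$, and by Lemma~\ref{lem:stable}(i) all of $N_0$ is
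  within distance $\os(1)$ of~$T$.

  Increase the radius of each disk $D_v$ by $\kappa s$, and surround
  each pin by a disk of radius~$\kappa s$. By Lemma~\ref{lem:disks}(i)
  these disks are disjoint. Follow the branch of $w$ until it ends or
  reaches the boundary of the disk of~$w$, and let $\ell_w$ be the
  length traversed. These parts of the branches are disjoint and carry
  flow at least~$\msel$, so $Y\geq t\sum_w\ell_w$. As $T$ avoids the
  interior of~$D_v$, we have $\ell_v\geq d_v-\os(1)$ for every selector.
  Comparing with the upper bound on~$Y$, we get $\ell_v\leq d_v+\os(1)$
  for every selector and $\ell_p=\os(1)$ for every pin. Thus no branch
  reaches the boundary of its disk, and the branches are disjoint.
  Finally, $y_v$ is within $\os(1)$ of a point of $T$ whose distance
  from $v^\circ$ is at most $d_v+\os(1)$, and
  Lemma~\ref{lem:disks}(ii) provides the foot.
\end{proof}

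The feet $q(v)$ form a choice~$\chi$. Each point $y_w$ is within
$\os(1)$ of a string, say on the road~$e$. By Lemmas~\ref{lem:disks}(i)
and~\ref{lem:stable}(i), an arc of $N_0$ that contains $y_w$ must belong
to this road. By Lemma~\ref{lem:stable}(iii), the point $y_w$ then lies
on $\gamma_{x,e}$ for \emph{every} heavy sink $x$ below~$e$. We use this
to sharpen our estimates.

\begin{lemma}
  \label{lem:sharp}
  We have $X=\Os(t^2)$, and $|py_p|=\os(t)$ for every pin~$p$.
  Furthermore,
  \[
  \cost(N)\geq C(\chi)+X-t\sum_v\sigma_{q(v)}\eta(y_v)-\os(t^2).
  \]
\end{lemma}
\begin{proof}
  The branches are disjoint, so $Y\geq t\sum_v|vy_v|+\tpin\sum_p|py_p|$.
  By Lemma~\ref{lem:stable}(ii) we may replace $z_{N_0}(y_w)$ in
  \eqref{eq:split} by $z_e(y_w)$, at a total loss of
  $\Os(\mpin X)=\os(t^2)$. To the selectors we apply \eqref{eq:attach}.
  For a pin $p$ on the road $e$ we have $\alpha c_e\mpin=\os(\tpin)$,
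  and hence
  \[
  \tpin|py_p|+\mpin z_e(y_p)\geq\mpin z_T(p)+\tfrac12\tpin|py_p|.
  \]
  Altogether,
  \begin{equation}
    \label{eq:boot}
    \cost(N)\geq C(\chi)+X+\tfrac12\tpin\sum_p|py_p|
    -\sum_vt_{q(v)}\sigma_{q(v)}\eta(y_v)-\os(t^2).
  \end{equation}
  We know that $\cost(N)\leq C(\chi)+\Os(t^2)$, and
  $\eta(y_v)=\Os(\sqrt X)$ by Lemma~\ref{lem:stable}(i). So
  \[
  X+\tfrac12\tpin\sum_p|py_p|\leq\Os\bigl(t\sqrt X+t^2\bigr).
  \]
  This gives first $X=\Os(t^2)$, and then
  $|py_p|=\Os(t^2/\tpin)=\os(t)$. Now $\eta(y_v)=\Os(t)$ and
  $t_{q(v)}=t+\os(t)$, so the last claim follows from \eqref{eq:boot}.
\end{proof}

For a string~$I$, let $u_I$ be the function that vanishes at both ends,
takes the value $\eta(y_v)/t=\Os(1)$ at $\xi(q(v))$ for every chosen
foot $q(v)\in I$, and is linear in between. The next lemma shows that
$N_0$ pays the full price for bending.

\begin{lemma}
  \label{lem:bend}
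  We have
  $\displaystyle X\geq t^2\sum_e\sum_{I\subset e}\frac{\tau_e}2
  \int u_I'^{\,2}-\os(t^2)$.
\end{lemma}
\begin{proof}
  Fix a road $e$ and a heavy sink $x$ below it, and let
  $\gamma:=\gamma_{x,e}$. The arc $\gamma$ stays within $\os(1)$ of~$e$,
  so $g_e=\xi+\os(1)$ on~$\gamma$. Since $W_e\geq0$, a subarc along
  which $g_e$ decreases by $h$ has defect at least~$h$. The total defect
  is $\Os(t^2)$, so $\xi$ decreases by at most $\os(1)$ along any
  subarc. Consequently $\gamma$ visits the points $y_w$ that belong to
  strings on $e$ in the order of the corresponding pins and feet.
  Moreover, if the string $I\subset e$ has the pins $p$ and~$p'$, in
  this order, then the subarc $\gamma_I$ from $y_p$ to $y_{p'}$ stays
  within $\os(1)$ of~$I$. The subarcs $\gamma_I$ are therefore disjoint.

  On $\gamma_I$ we have $\beta_e=\os(1)<0.4s$. By
  Lemma~\ref{lem:moat}(i), $\gamma_I$ meets no moat of rank larger than
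  $\rho(e)$, and so $W_e=1$ on~$\gamma_I$. Its defect is thus its length
  minus $g_e(y_{p'})-g_e(y_p)$.

  Let $\Delta\xi$ and $\Delta\eta$ be the coordinate differences of two
  consecutive points $y_w$ on~$\gamma_I$. Up to $\os(1)$, the number
  $\Delta\xi$ is the distance of the corresponding pins or feet, which
  is at least $0.1s$. If $\Delta u$ is the corresponding increment
  of~$u_I$, then $\Delta\eta=t\,\Delta u+\os(t)$ by
  Lemma~\ref{lem:sharp}. The two points have distance
  $\Delta\xi+\Delta\eta^2/(2\Delta\xi)+\Os(t^4)$. Summing up, the length
  of $\gamma_I$ is at least
  \begin{equation}
    \label{eq:length}
    \xi(y_{p'})-\xi(y_p)+\frac{t^2}2\int u_I'^{\,2}+\os(t^2).
  \end{equation}
  Near $I$ we have $g_e=\xi+\Os(\eta^2)$, and at $y_p$ and $y_{p'}$ we
  have $\eta=\os(t)$. Hence
  \[
  \delta_{x,e}\geq\frac{t^2}2\sum_{I\subset e}\int u_I'^{\,2}-\os(t^2).
  \]
  We insert this into \eqref{eq:charge} and use that the numbers
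  $m(x)c_e$ for $x$ below $e$ sum to~$\tau_e$.
\end{proof}

Lemmas~\ref{lem:sharp} and~\ref{lem:bend} together give
\[
\cost(N)\ \geq\ C(\chi)+t^2\sum_IE_I(u_I,\chi)-\os(t^2)
\ \geq\ C(\chi)+t^2\sum_IE_I(\chi)-\zeta .
\]
If $\chi$ had a conflict, then \eqref{eq:key} would imply
$\cost(N)\geq C^*+7\zeta$, contrary to our assumption. So there is no
conflict, and an exact cover exists by Lemma~\ref{lem:logic}.

\subsection{If an exact cover exists, then $\OPT(S)\leq C^*+\zeta$}
\label{sec:yes}

Let $\chi$ be a choice without conflicts, and let $u_I$ now denote the
minimizer of $E_I(\cdot,\chi)$. It is linear between the pins and chosen
feet of~$I$, and its values are $\Os(1)$. For a selector $v$ with
$q=q(v)\in I$, let $y_v$ be the point with $\eta(y_v)=t\,u_I(\xi(q))$ on
the ray from $v$ in direction $(t\nu_q,-t_q\sigma_q)$. Then
\eqref{eq:attach} holds with equality at~$y_v$, and $|qy_v|=\os(1)$. For
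a pin $p$ let $y_p:=p$.

Let $N_0$ be obtained from $T$ by replacing each string by the polygonal
path that leads from one pin through the points $y_v$ of its chosen
feet, in order, to the other pin. Adding the edges $y_vv$ and routing
all masses along the resulting tree, we get a network $N$ for~$S$.

\begin{lemma}
  The network $N$ has cost at most $C^*+\zeta$.
\end{lemma}
\begin{proof}
  The calculation that led to \eqref{eq:length} shows that the path
  replacing $I$ is longer than $I$ by
  $\frac{t^2}2\int u_I'^{\,2}+\os(t^2)$. With the flow of the heavy
  sinks alone, we therefore have
  \[
  \cost(N_0)=C_0+t^2\sum_e\sum_{I\subset e}\frac{\tau_e}2
  \int u_I'^{\,2}+\os(t^2).
  \]
  Each new segment is longer than its projection onto the road by
  $\Os(t^2)$. So $z_{N_0}(y_w)=z_e(y_w)+\Os(t^2)$ for every light sink
  $w$ attached to the road~$e$. By concavity,
  $(H+h)^\alpha\leq H^\alpha+\alpha H^{\alpha-1}h$, and hence
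  \begin{align*}
    \cost(N)
    &\leq\cost(N_0)+\sum_v\bigl(t|vy_v|+\msel z_{N_0}(y_v)\bigr)
      +\mpin\sum_pz_{N_0}(p)\\
    &=\cost(N_0)+\sum_v\bigl(P_{q(v)}(v)-t\sigma_{q(v)}\eta(y_v)\bigr)
      +\mpin\sum_pz_T(p)+\os(t^2)\\
    &=C(\chi)+t^2\sum_IE_I(\chi)+\os(t^2).
  \end{align*}
  By \eqref{eq:key} this is $C^*+\os(t^2)\leq C^*+\zeta$.
\end{proof}

\subsection{Unit masses and integer coordinates}
\label{sec:round}

The constant $A$ is now fixed. Since $L=O(\log n)$, the numbers $1/\eps$
and $1/\zeta$ are bounded by polynomials in~$n$. Let $\rho_{\max}=O(L)$
be the largest rank. All masses in $S$ are integer multiples of
$m_0:=K^{-\rho_{\max}}\eps^{k+1}$, and their sum is at most~$2$. So we
can split the sinks into $M\leq2/m_0$ \emph{pieces} of mass~$m_0$, where
$n\leq M\leq n^{O(1)}$.

\begin{lemma}
  \label{lem:move}
  If $\tilde S$ arises from $S$ by moving every piece by at most~$r$,
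  then $|\OPT(\tilde S)-\OPT(S)|\leq Mr$.
\end{lemma}
\begin{proof}
  A network for either instance becomes a network for the other if we
  add, for every piece, a suitably directed edge with flow $m_0\leq1$
  between its two positions.
\end{proof}

Choose a polynomially bounded integer $Q\geq M(M+2)/\zeta$. We move the
pieces one by one to distinct points of $\frac1Q\Ints^2\setminus\{o\}$.
Among any $M+1$ consecutive points in a row of this grid, one is still
available, so no piece has to move by more than $(M+2)/Q$. By
Lemma~\ref{lem:move}, the optimum of the new instance is at most
$C^*+2\zeta$ if an exact cover exists, and at least $C^*+3\zeta$ if not.

Finally we multiply all coordinates by $Q$ and all masses by~$1/m_0$.
The sinks now have mass one and distinct, polynomially bounded integer
coordinates. All costs are multiplied by $R:=Qm_0^{-\alpha}$, and
$R\zeta\geq3$. Let $B$ be an integer within distance $1$ of
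$R(C^*+2\zeta)+1$. It is polynomially bounded, and
\[
R(C^*+2\zeta)\leq B,\qquad B+1\leq R(C^*+3\zeta).
\]
So the optimum is at most $B$ if an exact cover exists, and at least
$B+1$ otherwise.

The tree $T$ and the layout of the wires are computed in polynomial
time. The positions of the sinks and the number $R(C^*+2\zeta)$ are
given by explicit formulas. These involve sums of polynomially many
terms, products, roots of fixed order, and well-conditioned linear
systems in at most two unknowns. All quantities in them, and the
reciprocals of all divisors, are polynomially bounded, and we need the
results only to $O(\log n)$ bits. The reduction therefore runs in
polynomial time, and Theorem~\ref{thm:main} follows.

\end{document}
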